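\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\gess}{\gamma_{\rm e}}
\newcommand{\clD}{{\rm cl}\{\Delta(\RR)\}}
\DeclareMathOperator{\Dom}{Dom}
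\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Essential spectrum for arbitrary coefficients]{Essential spectrum of singular matrix differential operators with arbitrary smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the whole essential spectrum of the minimal operator generated on an open interval by
\[
\tau=\begin{pmatrix}\tau_{11}&\tau_{12}\\ \tau_{21}&d\end{pmatrix},
\]
where $\tau_{11},\tau_{12},\tau_{21}$ are ordinary differential expressions of orders $m=n+k$, $n$, $k$ and $d$ is a multiplication. We assume only that the coefficients, which may be matrices, are smooth and that the leading coefficient of $\tau_{11}$ is invertible. The description comes from a two-sided estimate for the essential lower bound of the operator, which rests on a Hardy inequality with matrix weights and optimal constant. For asymptotically constant Schur complements we obtain an explicit formula that also covers the limit points of $d$ at infinity, which earlier formulas exclude. This exceptional set turns out to carry a third kind of essential spectrum, which can be any closed subset of an interval.
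\end{abstract}

\maketitle

\section{Introduction}

Mixed order systems of ordinary differential equations arise when variables are separated in the linearized equations of magnetohydrodynamics and of stellar oscillations. Their essential spectrum matters for stability and for numerical approximation, and it is present even on a compact interval. There it equals the range of
\[
\Delta=d-c_ka_m^{-1}b_n,
\]
where $a_m,b_n,c_k$ are the leading coefficients of $\tau_{11},\tau_{12},\tau_{21}$; see Atkinson, Langer, Mennicken and Shkalikov \cite{ALMS}.

A singular endpoint can create further essential spectrum. For a plasma model this was conjectured by Descloux and Geymonat and proved by Faierman, Mennicken and M\"oller \cite{FMM}. Symmetric operators with $m=2$, $n=k=1$ were treated by Qi and Chen \cite{QC} through Hamiltonian systems. Explicit formulas for this case were obtained from the Schur complement by Ibrogimov, H.~Langer, M.~Langer and Tretter \cite{ILLT} and by Ibrogimov, Siegl and Tretter \cite{IST}.

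For non-self-adjoint operators of higher order, the strongest result known to us is due to Ibrogimov \cite[Theorem~5.3]{I}. It concerns scalar coefficients on $\RR$ and even $m$. The Schur complement has to be strongly elliptic with bounded coefficients, and after normalization it has to converge at $\pm\infty$ to operators $P_\la^\pm(D)$ with constant coefficients. The essential spectrum then consists of the closure of $\Delta(\RR)$ and of those $\la$ for which $P^+_\la P^-_\la$ has a real zero, \emph{up to} the set $\Lambda_\infty(d)$ of limit points of $d$ at infinity. The same exceptional set occurs in \cite{IST}. The later abstract theory of Gerhat \cite{G} also works at points where the eliminated diagonal entry can be inverted.

The aim of this paper is to remove the hypotheses just listed together with the exceptional set. Let $\cA$ be the minimal operator, and let $\gess(\la)$ be the lower bound of $\cA-\la$ along normalized weakly null sequences. We prove, for every $m\ge1$, every interval and arbitrary smooth matrix coefficients with invertible $a_m$, that
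\begin{equation}\label{intro}
\max\{\kappa_0(\la),\kappa_-(\la),\kappa_+(\la)\}\le\frac1{\gess(\la)}\le\kappa_0(\la)+2N\max\{\kappa_-(\la),\kappa_+(\la)\},
\end{equation}
and that the essential spectrum is the zero set of $\gess$ (Theorem~\ref{thm:main}). Here $\kappa_0$ is an explicit function of the leading coefficients, $\kappa_\pm$ are formed from Gram matrices of solutions near the endpoints, and $N$ is the dimension of the solution space. For scalar coefficients $N=m$, and the factor $2m$ is optimal. The quantities $\kappa_\pm$ involve solutions and not just coefficients. This is to be expected, since the class contains every scalar differential operator with smooth coefficients and non-vanishing leading term.

We then return to the setting of \cite{I} and obtain a formula in terms of the coefficients which holds in the whole plane and needs neither even order nor strong ellipticity (Theorem~\ref{thm:explicit}). The polynomials $P^\pm_\la$ turn out to be rational in $\la$, so one might expect the formula of \cite{I} to extend to $\Lambda_\infty(d)$ by continuation. This is true if $d$ has limits at $\pm\infty$, but false in general. The exceptional set carries a third part of the essential spectrum, which we identify. It can be any closed subset of an interval while $\Delta$, $P_\la^\pm$ and $\Lambda_\infty(d)$ stay fixed (Example~\ref{ex:K}).

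Our main tool is a Hardy inequality with matrix weights (Theorem~\ref{thm:Hardy}). Its scalar case is the classical criterion found in \cite{CE,M}, and the scalar four-point condition behind $\kappa_\pm$ goes back to Hardy's inequality with two boundary conditions, see \cite{OK}. Scalar conditions of this type govern the discreteness of the spectrum for second order problems \cite{Ch,RW}. Certain kernels of higher rank were treated under a doubling condition by Rychkov \cite{R}. For convolution kernels, Theorem~\ref{thm:Hardy} follows from the bound of Enns and Glover \cite{En,Gl} by twice the sum of the Hankel singular values. Our proof uses a Bellman function with a parameter together with Cramer's rule. This idea is taken from Culiuc and Treil \cite{CT}, who credit Nazarov and \cite{NPTV}. We apply it to a different Bellman function and reach the optimal constant by interpolation at Chebyshev nodes.

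In Section~\ref{sec:system} we replace the Schur complement by a first order system which does not involve $(d-\la)^{-1}$. Section~\ref{sec:ends} proves the Hardy inequality and the estimates at the endpoints. Section~\ref{sec:DN} treats the failure of ellipticity. The main results and the examples are in Section~\ref{sec:main}.

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\|\cdot\|_{(s,t)}$ for the norm of $L^2(s,t)$, and $H[\eta]:=\eta^*H\eta$ for a Hermitian matrix $H$. The space $B^\infty$ consists of the smooth functions that are bounded together with all their derivatives. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$ for some constant $C$. As in \cite{I}, $\sess(T)$ is the set of all $\la\in\CC$ for which $T-\la$ is not Fredholm.

\section{Matrix differential operators and associated\\ first order system}\label{sec:system}

Let $\Omega=(\omega_-,\omega_+)$ with $-\infty\le\omega_-<\omega_+\le\infty$, and let $n,k\ge0$ be integers with $m:=n+k\ge1$. With $D:=-\ii\,\dd/\dd x$, put
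\[
\tau:=\begin{pmatrix}\tau_{11}&\tau_{12}\\ \tau_{21}&d\end{pmatrix},\qquad
\tau_{11}:=\sum_{j=0}^ma_jD^j,\quad \tau_{12}:=\sum_{j=0}^nb_jD^j,\quad \tau_{21}:=\sum_{j=0}^kc_jD^j .
\]
The following is assumed throughout the paper.

\begin{ass}\label{ass:A}
The coefficients $a_j,b_j,c_j,d$ are smooth complex matrix functions on $\Omega$ of sizes $\nu\times\nu$, $\nu\times\nu'$, $\nu'\times\nu$, $\nu'\times\nu'$, and $a_m(x)$ is invertible for every $x\in\Omega$.
\end{ass}

Let $\cA_0$ be the operator in $L^2(\Omega)^{\nu}\oplus L^2(\Omega)^{\nu'}$ given by $\tau$ on smooth functions with compact support. These functions lie in $\Dom(\cA_0^*)$, so $\cA_0$ has a closure $\cA$. Its \emph{essential lower bound} at $\la$ is
\[
\gess(\la):=\inf\Bigl\{\liminf_{i\to\infty}\|(\cA-\la)U_i\|:\ U_i\in\Dom(\cA),\ \|U_i\|=1,\ U_i\to0\text{ weakly}\Bigr\}.
\]
Clearly $\gess(\la)\le\gess(\la')+|\la-\la'|$. By a diagonal argument, $\gess(\la)=0$ if and only if $\cA-\la$ has a singular sequence. Weyl's criterion \cite[Theorem~IX.1.3]{EE} therefore reads
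\begin{equation}\label{Weyl}
\gess(\la)>0\iff \cA-\la\text{ has closed range and finite-dimensional kernel}.
\end{equation}

We set $N:=m\nu$ and $\Delta:=d-c_ka_m^{-1}b_n$. Wherever $R_\la:=(\Delta-\la)^{-1}$ exists, let
\begin{equation}\label{J}
J_\la:=\begin{pmatrix}0&-\delta_{k0}\,a_m^{-1}b_nR_\la\\ -\delta_{n0}\,R_\la c_ka_m^{-1}&R_\la\end{pmatrix},
\end{equation}
with Kronecker symbols $\delta_{k0},\delta_{n0}$. We define
\[
\kappa_0(\la):=\sup_{x\in\Omega}|J_\la(x)|,
\]
with $\kappa_0(\la):=\infty$ if $\Delta(x)-\la$ is singular for some $x$. For scalar coefficients and $n,k\ge1$ this is $1/\operatorname{dist}(\la,\Delta(\Omega))$.

\begin{lemma}\label{lem:system}
Let $\Delta-\la$ be invertible on an open interval $\Omega'\subset\Omega$. There are smooth matrix functions $M,G,E$ on $\Omega'$ and a linear differential expression $U\mapsto Y_U$ with values in $\CC^N$ such that, for smooth $U,F,Y$ on any open subinterval, the relations $(\tau-\la)U=F$, $Y=Y_U$ are equivalent to
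\begin{equation}\label{system}
Y'=MY+GF,\qquad U=EY+J_\la F.
\end{equation}
For $U=(u,0)^t$, the vector $Y_U$ is obtained from $(u,Du,\dots,D^{m-1}u)^t$ by a block triangular matrix with diagonal blocks $I$ and $a_m$.
\end{lemma}

\begin{proof}
By Leibniz' rule we can write
\[
\tau_{11}=\sum_{j=0}^nD^j\wt a_jD^k+\sum_{j<k}a_jD^j,\qquad \tau_{12}=\sum_{j=0}^nD^j\wt b_j,\qquad \wt a_n=a_m,\quad \wt b_n=b_n.
\]
For $U=(u,v)^t$ put $w_{n+1}:=0$ and
\begin{equation}\label{quasi}
w_j:=Dw_{j+1}+\wt a_jD^ku+\wt b_jv,\qquad j=n,\dots,0.
\end{equation}
Let $Y_U:=(u,\dots,D^{k-1}u,w_n,\dots,w_1)^t$. If $v=0$, then $w_j=a_mD^{m-j}u$ up to terms of lower order, which proves the last claim.

With $F=(f,g)^t$, the first row of $(\tau-\la)U=F$ is
\begin{equation}\label{w0}
w_0=f+\la u-\sum_{j<k}a_jD^ju .
\end{equation}
The definition of $w_n$ and the second row together read
\begin{equation}\label{alg}
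\begin{pmatrix}a_m&b_n\\ c_k&d-\la\end{pmatrix}\begin{pmatrix}D^ku\\ v\end{pmatrix}
=\begin{pmatrix}w_n\\ g-\sum_{j<k}c_jD^ju\end{pmatrix}.
\end{equation}
The right-hand side of \eqref{alg} is a pointwise linear function of $(Y_U,F)$; if $n=0$, use \eqref{w0} and $k\ge1$. The matrix on the left has the inverse
\[
\begin{pmatrix}a_m^{-1}+a_m^{-1}b_nR_\la c_ka_m^{-1}&-a_m^{-1}b_nR_\la\\ -R_\la c_ka_m^{-1}&R_\la\end{pmatrix}.
\]
Hence $u,\dots,D^ku,v$ and $w_0$ are pointwise linear functions of $(Y_U,F)$, and the coefficient of $F$ in $U$ is \eqref{J}. Inserting these functions into $D(D^ju)=D^{j+1}u$, $j<k$, and into \eqref{quasi}, $j<n$, gives the differential equation in \eqref{system}.

Conversely, let \eqref{system} hold, and define quantities ``$D^ku$'', $v$, $w_0$ by the same linear functions of $(Y,F)$. They satisfy \eqref{w0} and \eqref{alg}. The first $k$ block rows of the differential equation say that the first $k$ blocks of $Y$ and ``$D^ku$'' are the successive derivatives of $u$. The remaining rows are \eqref{quasi} for $j<n$. Thus $Y=Y_U$ and $(\tau-\la)U=F$.
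\end{proof}

Let $\cY$ be a fundamental matrix of $Y'=MY$, and put
\[
\Phi:=E\cY,\qquad \Psi:=(\cY^{-1}G)^*.
\]
In the variable $\eta:=\cY^{-1}Y$, the system \eqref{system} becomes
\begin{equation}\label{eta}
\eta'=\Psi^*F,\qquad U=\Phi\eta+J_\la F.
\end{equation}
The columns of $\Phi$ form a basis of the solutions of $(\tau-\la)U=0$. If $U$ has compact support, then so has $\eta$, and hence $\int\Psi^*(\tau-\la)U=0$. So the columns of $\Psi$ solve the formally adjoint equation. For $s<t$ we introduce the Gram matrices
\[
Q(s,t):=\int_s^t\Phi^*\Phi\,\dd x,\qquad P(s,t):=\int_s^t\Psi^*\Psi\,\dd x .
\]

\begin{lemma}\label{lem:graph}
In the situation of Lemma~\ref{lem:system}, let $[s,t]\subset\Omega'$ with $s<t$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item The matrices $Q(s,t)$ and $P(s,t)$ are positive definite.
\item Let $F\in L^2$ vanish outside $[s,t]$ and satisfy $\int\Psi^*F=0$. Then
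\[
U(x):=J_\la(x)F(x)+\Phi(x)\int_s^x\Psi^*F
\]
belongs to $\Dom(\cA)$, and $(\cA-\la)U=F$. Moreover, $U$ is a limit in the graph norm of test functions supported in any given neighbourhood of $[s,t]$.
\item If $\Omega'=\Omega$, then $\dim\Ran(\cA-\la)^\perp\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\zeta\in\CC^N\setminus\{0\}$. If $U=\Phi\zeta$ vanished on $(s,t)$, so would $Y_U=\cY\zeta$, which is impossible. Next fix $x\in(s,t)$. By the last claim of Lemma~\ref{lem:system}, there is a test function $U=(u,0)^t$ supported in $(s,t)$ with $\eta(x)=\zeta$. Then $|\zeta|^2=\int_s^x(\Psi\zeta)^*F$, so $\Psi\zeta$ does not vanish identically on $(s,t)$.

(ii) For a test function $F$ this is Lemma~\ref{lem:system}. In general, take test functions $F_i\to F$ supported in a small compact neighbourhood of $[s,t]$, and fix $0\le\phi\in C_0^\infty(s,t)$, $\phi\ne0$. By (i) there are $\zeta_i\to0$ with $\int\Psi^*(F_i-\phi\Psi\zeta_i)=0$. The test functions $U_i$ corresponding to $F_i-\phi\Psi\zeta_i$ converge to $U$.

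(iii) By (ii), a vector orthogonal to the range annihilates the common kernel of the $N$ functionals $F\mapsto\int\Psi^*F$ on test functions. It is therefore a linear combination of the columns of $\Psi$.
\end{proof}

\begin{definition}
Let $\kappa_0(\la)<\infty$, so that we may take $\Omega'=\Omega$. We denote by $\kappa_\pm(\la)\in[0,\infty]$ the infimum of all $\kappa>0$ such that
\begin{equation}\label{four}
Q(x_2,x_3)\le\kappa^2\bigl(P(x_1,x_2)^{-1}+P(x_3,x_4)^{-1}\bigr)
\end{equation}
holds for all $x_1<x_2<x_3<x_4$ in some neighbourhood of $\omega_\pm$ in $\Omega$. The infimum of the empty set is $\infty$.
\end{definition}

A change of the fundamental matrix transforms both sides of \eqref{four} by the same congruence, so it does not affect $\kappa_\pm(\la)$.

\section{Essential spectrum due to the singular endpoints}\label{sec:ends}

\subsection{Hardy's inequality with matrix weights}

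Let $K$ and $L$ be locally square integrable matrix functions on an open interval, where $K$ has $N$ columns and $L$ has $N$ rows. In this subsection $N\ge1$ is arbitrary. For $f\in L^2$ with compact support put
\[
(Tf)(x):=K(x)\int_{t<x}L(t)f(t)\,\dd t,
\]
and let
\[
h:=\sup_{\alpha<x<\beta}\Bigl|\Bigl(\int_x^\beta K^*K\Bigr)^{1/2}\Bigl(\int_\alpha^xLL^*\Bigr)^{1/2}\Bigr| .
\]

\begin{theorem}\label{thm:Hardy}
The norm of $T$ in $L^2$ satisfies $h\le\|T\|\le2Nh$.
\end{theorem}

\begin{proof}
The expression under the supremum is the norm of $T$ as a map from $L^2(\alpha,x)$ to $L^2(x,\beta)$. This gives the first inequality.

For the second, let $[\alpha,\beta]$ be a compact subinterval containing the support of $f$. Put $y(x):=\int_\alpha^xLf$ and, for $\eps>0$,
\[
P(x):=\eps I+\int_\alpha^xLL^*,\qquad Q(x):=\eps I+\int_x^\beta K^*K,\qquad h_\eps:=\max_{[\alpha,\beta]}|Q^{1/2}P^{1/2}|.
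\]
Since $\lim_{\eps\to0}h_\eps\le h$, it suffices to prove $\|Ky\|_{(\alpha,\beta)}\le2Nh_\eps\|f\|$. After dividing $K$ by $h_\eps$ and $Q$ by $h_\eps^2$, we may assume that $h_\eps=1$. The eigenvalues of $PQ$ then lie in $(0,1]$.

\smallskip\noindent\textbf{Step 1.}
For $s>0$ let $X:=(Q^{-1}+sP)^{-1}>0$. Then
\[
X'=-X\bigl(Q^{-1}K^*KQ^{-1}+sLL^*\bigr)X,\qquad Q^{-1}X=(I+sPQ)^{-1}.
\]
Hence, almost everywhere,
\begin{align*}
(y^*Xy)'&=-|KQ^{-1}Xy|^2-s|L^*Xy|^2+2\Real(f^*L^*Xy)\\
&\le-|K(I+sPQ)^{-1}y|^2+s^{-1}|f|^2 .
\end{align*}
Integration, with $y(\alpha)=0$ and $X(\beta)>0$, yields
\begin{equation}\label{Bellman}
\|K(I+sPQ)^{-1}y\|_{(\alpha,\beta)}\le s^{-1/2}\|f\|,\qquad s>0.
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Let $s_j:=\tan^2\frac{(2j-1)\pi}{4N}$, $j=1,\dots,N$, and let $\ell_j:=\prod_{i\ne j}s_i/(s_i-s_j)$. The sign of $\ell_j$ is $(-1)^{j-1}$. By Lagrange's formula, $q(0)=\sum_j\ell_jq(s_j)$ for every polynomial $q$ of degree less than $N$. The entries of the adjugate of $I+sPQ$ are such polynomials in $s$. Thus, at every point $x$,
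\[
I=\sum_{j=1}^N\ell_j\det(I+s_jPQ)\,(I+s_jPQ)^{-1}.
\]
Since $0<\det(I+s_jPQ)\le(1+s_j)^N$, we obtain from \eqref{Bellman}
\begin{equation}\label{sum}
\|Ky\|_{(\alpha,\beta)}\le\sum_{j=1}^N|\ell_j|\,(1+s_j)^Ns_j^{-1/2}\,\|f\|.
\end{equation}
The function $q(s):=s^{-1/2}\Imag(1+\ii\sqrt s)^{2N}$ is a polynomial of degree $N-1$ with $q(0)=2N$. For $s=\tan^2\vartheta$, $0<\vartheta<\pi/2$, it equals $s^{-1/2}(1+s)^N\sin(2N\vartheta)$. So $q(s_j)=(-1)^{j-1}(1+s_j)^Ns_j^{-1/2}$, and the constant in \eqref{sum} is $\sum_j\ell_jq(s_j)=2N$.
\end{proof}

By reflection, the theorem also holds for integration over $t>x$, with the two intervals in the definition of $h$ interchanged. The constant $2N$ is optimal, see Example~\ref{ex:sharp}.

\subsection{Estimates near an endpoint}

In this subsection $\kappa_0(\la)<\infty$. We state the results for $\omega_+$; the reflection $x\mapsto-x$ gives them for $\omega_-$.

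\begin{lemma}\label{lem:lower}
We have $\kappa_+(\la)\le1/\gess(\la)$. Moreover, if $\|U\|\le C\|(\tau-\la)U\|$ for all test functions supported in some neighbourhood of $\omega_+$, then $\kappa_+(\la)\le C$.
\end{lemma}

\begin{proof}
Given $x_1<x_2<x_3<x_4$ and $\zeta\in\CC^N$, let
\begin{equation}\label{test}
F:=\mathbf 1_{(x_1,x_2)}\Psi P(x_1,x_2)^{-1}\zeta-\mathbf 1_{(x_3,x_4)}\Psi P(x_3,x_4)^{-1}\zeta .
\end{equation}
Then $\int\Psi^*F=0$. The function $U$ from Lemma~\ref{lem:graph}(ii) is supported in $[x_1,x_4]$ and equals $\Phi\zeta$ on $(x_2,x_3)$. Therefore
\[
\|U\|^2\ge Q(x_2,x_3)[\zeta],\qquad \|(\cA-\la)U\|^2=P(x_1,x_2)^{-1}[\zeta]+P(x_3,x_4)^{-1}[\zeta].
\]
This proves the second claim. If $0<\kappa<\kappa_+(\la)$, then \eqref{four} fails arbitrarily close to $\omega_+$. We obtain normalized $U_i$ with $\|(\cA-\la)U_i\|\le1/\kappa$ whose supports tend to $\omega_+$. They converge weakly to zero, so $\gess(\la)\le1/\kappa$.
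\end{proof}

\begin{proposition}\label{prop:upper}
Let $\kappa_+(\la)<\kappa<\infty$. There are $y\in\Omega$ and $C>0$ such that, for every $U\in\Dom(\cA_0)$ and the corresponding $F,\eta$ in \eqref{eta},
\[
\|\Phi\eta\|_{(y,\omega_+)}\le2N\kappa\,\|F\|_{(y,\omega_+)}+C|\eta(y)| .
\]
\end{proposition}

\begin{proof}
Fix $\kappa_1\in(\kappa_+(\la),\kappa)$ and $y_1<y_2$ in $\Omega$ such that \eqref{four} holds with $\kappa_1$ on $[y_1,\omega_+)$. Let
\[
Z:=\{\zeta\in\CC^N:\Psi\zeta\in L^2(y_1,\omega_+)\},\qquad W:=Z^\perp,
\]
with orthogonal projections $\Pi_Z,\Pi_W$. For $x\ge y_2$ define positive definite operators $P_Z(x)$ on $Z$ and $P_W(x)$ on $W$ by
\[
P_Z(x)[\zeta]:=\|\Psi\zeta\|^2_{(x,\omega_+)},\qquad P_W(x)[w]:=\|\Psi w\|_{(y_1,x)}^2 .
\]
As $x\to\omega_+$ we have $P_Z(x)\to0$. By monotonicity and compactness, $P_W(x)[w]\to\infty$ uniformly on the unit sphere of $W$.

\smallskip\noindent\textbf{Step 1.} We claim that
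\begin{equation}\label{step1}
\lim_{t\to\omega_+}P(x,t)^{-1}[e]\le P_Z(x)^{-1}[\Pi_Ze],\qquad e\in\CC^N .
\end{equation}
The limit exists because $P(x,t)^{-1}$ decreases in $t$. For the same reason $\zeta_t:=P(x,t)^{-1}e$ converges to some $\zeta$. For $x<t'<t$,
\[
0\le P(x,t)^{-1}[e]=2\Real(e^*\zeta_t)-P(x,t)[\zeta_t]\le2\Real(e^*\zeta_t)-P(x,t')[\zeta_t].
\]
Let first $t\to\omega_+$ and then $t'\to\omega_+$. It follows that $\zeta\in Z$ and that the limit in \eqref{step1} is at most $2\Real(e^*\zeta)-P_Z(x)[\zeta]\le P_Z(x)^{-1}[\Pi_Ze]$.

\smallskip\noindent\textbf{Step 2.} We claim that, uniformly in $w\in W$,
\begin{equation}\label{step2}
P(y_1,x)^{-1}[w]\le(1+o(1))\,P_W(x)^{-1}[w],\qquad x\to\omega_+ .
\end{equation}
For $w'\in W$, $\zeta\in Z$ and $y_2<t<x$,
\[
\Bigl|\int_{y_1}^x(\Psi w')^*\Psi\zeta\Bigr|\le\|\Psi w'\|_{(y_1,t)}\|\Psi\zeta\|_{(y_1,x)}+\|\Psi w'\|_{(y_1,x)}\|\Psi\zeta\|_{(t,\omega_+)} .
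\]
Given $\eps\in(0,1)$, choose $t$ with $\|\Psi\zeta\|_{(t,\omega_+)}\le\frac\eps2\|\Psi\zeta\|_{(y_1,y_2)}$ for all $\zeta\in Z$. For $x$ close to $\omega_+$ we also have $\|\Psi w'\|_{(y_1,t)}\le\frac\eps2\|\Psi w'\|_{(y_1,x)}$ for all $w'\in W$. The integral is then at most $\eps\|\Psi w'\|_{(y_1,x)}\|\Psi\zeta\|_{(y_1,x)}$, so
\[
P(y_1,x)[w'+\zeta]\ge(1-\eps^2)P_W(x)[w'].
\]
Now \eqref{step2} follows from the formula $H^{-1}[w]=\sup_{e\neq0}|w^*e|^2/H[e]$ for $H>0$, since $w\perp Z$.

\smallskip\noindent\textbf{Step 3.}
Let $y_2<x<x'$. Apply \eqref{four} to the quadruples $(y_1,x,x',t)$ and $(y_1,y_2,x,t)$, and let $t\to\omega_+$. By \eqref{step1}, for $w\in W$ and $\zeta\in Z$,
\begin{align*}
Q(x,x')[w]&\le\kappa_1^2P(y_1,x)^{-1}[w],\\
Q(y_2,x)[\zeta]&\le\kappa_1^2\bigl(P(y_1,y_2)^{-1}[\zeta]+P_Z(x)^{-1}[\zeta]\bigr).
\end{align*}
By \eqref{step2} and $P_Z(x)\to0$, there is $y>y_2$ such that, for all $x\ge y$,
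\begin{equation}\label{step3}
\|\Phi w\|^2_{(x,\omega_+)}\le\kappa^2P_W(x)^{-1}[w],\qquad \|\Phi\zeta\|^2_{(y,x)}\le\kappa^2P_Z(x)^{-1}[\zeta].
\end{equation}
Since $\eta$ vanishes near $\omega_+$,
\[
\Phi(x)\eta(x)=\Phi(x)\Pi_W\eta(y)+\Phi(x)\int_y^x\Pi_W\Psi^*F-\Phi(x)\int_x^{\omega_+}\Pi_Z\Psi^*F .
\]
By \eqref{step3}, the first term has norm at most $C|\eta(y)|$ in $L^2(y,\omega_+)$. The other two are Hardy operators on $(y,\omega_+)$ with $\CC^N$ replaced by $W$ and $Z$, and \eqref{step3} gives $h\le\kappa$ for both. By Theorem~\ref{thm:Hardy}, their norms add up to at most $2(\dim W+\dim Z)\kappa=2N\kappa$.
\end{proof}

\section{Essential spectrum due to the failure of ellipticity}\label{sec:DN}

The matrix in \eqref{alg} is invertible exactly where $\tau-\la$ is elliptic in the sense of Douglis and Nirenberg. The next proposition is a quantitative form of the fact, known from \cite{ALMS,I}, that a failure of ellipticity produces essential spectrum. Its proof is local and needs no decomposition principle.

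\begin{proposition}\label{prop:DN}
For every $\la\in\CC$ we have $\gess(\la)\le1/\kappa_0(\la)$.
\end{proposition}

\begin{proof}
Let $x_0\in\Omega$, and suppose first that $\Delta(x_0)-\la$ is invertible. Let $0<c<|J_\la(x_0)|$. Choose a unit vector $e$ and a compact interval $[s,t]$ around $x_0$ on which $\Delta-\la$ is invertible and $|J_\la e|\ge c$. The functions $\phi\in C_0^\infty(s,t)$ with $\int\phi\,\Psi^*e=0$ form an infinite-dimensional space, which contains an orthonormal sequence $\phi_i$. Let $U_i$ correspond to $F_i:=\phi_ie$ as in Lemma~\ref{lem:graph}(ii). The integral operator appearing there is compact in $L^2(s,t)$, so $\|U_i-J_\la F_i\|\to0$. Thus $U_i\to0$ weakly, $\liminf\|U_i\|\ge c$ and $\|(\cA-\la)U_i\|=1$. This proves $\gess(\la)\le1/|J_\la(x_0)|$.

If $\la$ is an eigenvalue of $\Delta(x_0)$, then $|J_{\la'}(x_0)|\ge|R_{\la'}(x_0)|\ge1/|\la-\la'|$ for $\la'\ne\la$ close to $\la$. Hence $\gess(\la)\le\gess(\la')+|\la-\la'|\le2|\la-\la'|$, and so $\gess(\la)=0$.
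\end{proof}

\section{Main results: description of the whole essential spectrum}\label{sec:main}

\subsection{Arbitrary coefficients}

Combining the last two sections gives the main result of the paper.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:A} be satisfied. Then $\sess(\cA)=\sess^{\rm r}(\cA)\cup\sess^{\rm s}(\cA)$, where
\begin{align*}
\sess^{\rm r}(\cA)&:=\{\la\in\CC:\kappa_0(\la)=\infty\},\\
\sess^{\rm s}(\cA)&:=\{\la\in\CC\setminus\sess^{\rm r}(\cA):\kappa_-(\la)=\infty\text{ or }\kappa_+(\la)=\infty\}.
\end{align*}
Moreover, $\gess$ vanishes on $\sess^{\rm r}(\cA)$, and the two-sided estimate \eqref{intro} holds for every $\la\notin\sess^{\rm r}(\cA)$.
\end{theorem}

For scalar coefficients and $n,k\ge1$, the set $\sess^{\rm r}(\cA)$ is the closure of $\Delta(\Omega)$.

\begin{proof}
If $\kappa_0(\la)=\infty$, then $\gess(\la)=0$ by Proposition~\ref{prop:DN}, and $\la\in\sess(\cA)$ by \eqref{Weyl}. Let $\kappa_0(\la)<\infty$. By \eqref{Weyl} and Lemma~\ref{lem:graph}(iii), $\cA-\la$ is Fredholm if and only if $\gess(\la)>0$. So it suffices to prove \eqref{intro}. Its first inequality is contained in Lemma~\ref{lem:lower} and Proposition~\ref{prop:DN}.

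For the second, we may assume that $\max\kappa_\pm(\la)<\kappa<\infty$. Let $U_i$ be a normalized weakly null sequence in $\Dom(\cA)$ such that the norms of $F_i:=(\cA-\la)U_i$ have a finite limit $c$. By approximation we may take $U_i\in\Dom(\cA_0)$. Pairing with test functions shows that $F_i\to0$ weakly. Hence $\Phi\eta_i=U_i-J_\la F_i\to0$ weakly as well.

Fix $x_0\in\Omega$. The functions $\eta_i(x)-\eta_i(x_0)=\int_{x_0}^x\Psi^*F_i$ tend to zero locally uniformly. So $\Phi\eta_i(x_0)\to0$ weakly on compact intervals, and Lemma~\ref{lem:graph}(i) gives $\eta_i(x_0)\to0$. Thus $\eta_i\to0$ locally uniformly. Proposition~\ref{prop:upper}, in which $y$ can be taken as close to the endpoint as we wish, applies on disjoint neighbourhoods of $\omega_-$ and $\omega_+$. Adding the squares of the two estimates yields $\limsup\|\Phi\eta_i\|\le2N\kappa c$. By \eqref{eta}, $1\le(\kappa_0(\la)+2N\kappa)c$, and the claim follows.
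\end{proof}

\begin{example}\label{ex:sharp}
We show that the constants in Theorems~\ref{thm:Hardy} and \ref{thm:main} are optimal, using the rational functions with widely separated poles that are familiar from the Enns--Glover bound. Let $\Omega=\RR$ and $\nu=\nu'=1$, so that $N=m$. For $0<t_1<\dots<t_m$ let $T_0$ be the convolution with $\mathbf 1_{x>0}\sum_j2t_j\ee^{-t_jx}$. It is an operator as in Theorem~\ref{thm:Hardy}, with symbol $g(\xi)=\sum_j2t_j/(t_j+\ii\xi)$ and norm $g(0)=2m$. Its constant $h$ is the norm of the sum of the orthogonal projections onto the unit vectors $\sqrt{2t_j}\,\ee^{-t_jx}$ in $L^2(0,\infty)$. Their inner products are $2\sqrt{t_it_j}/(t_i+t_j)$, so $h\to1$ as all ratios $t_{j+1}/t_j$ tend to infinity.

Now let $w(\xi):=\prod_j(t_j+\ii\xi)$, and factor $-w=BC$ with polynomials of degrees $n$ and $k$. For $\eps,s>0$ let $A:=(g+\eps)w$, a polynomial of degree $m$, and put
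\[
\tau:=\begin{pmatrix}s^2A(D)&sB(D)\\ sC(D)&0\end{pmatrix},\qquad
T:=\begin{pmatrix}0&-s^{-1}(B/w)(D)\\ -s^{-1}(C/w)(D)&T_0+\eps\end{pmatrix}.
\]
The operator $T$ is bounded and inverts $\tau$ on the Schwartz space. By translation invariance, $1/\gess(0)\ge\|T\|\ge2m$. The poles of the symbol lie in the upper half-plane, so $TF$ on $(-\infty,x)$ depends only on $F$ on $(-\infty,x)$. Applying this to \eqref{test} gives $\kappa_\pm(0)\le h+O(1/s)$ as $s\to\infty$. Finally $\Delta=1/\eps$, so $\kappa_0(0)=\eps+O(1/s)$. Hence, for any $n$ and $k$, no estimate $1/\gess\le C_0\kappa_0+C_1\max\kappa_\pm$ with $C_1<2m$ can hold for all $\tau$.
\end{example}

\subsection{Schur complements with bounded coefficients}

From now on $\Omega=\RR$ and $\nu=\nu'=1$. Let $\Lambda_\infty(d)$ be the set of finite limit points of $d(x)$ as $|x|\to\infty$. Where $d\ne\la$, the first Schur complement is
\[
\tau_S(\la):=\tau_{11}-\la-\tau_{12}(d-\la)^{-1}\tau_{21}=\sum_{j=0}^mp_j(\cdot,\la)D^j,\qquad p_m(\cdot,\la)=a_m\frac{\Delta-\la}{d-\la}.
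\]

\begin{definition}
A point $\mu\notin\clD\cup\Lambda_\infty(d)$ is \emph{admissible} if, outside some compact interval, the function $1/p_m(\cdot,\mu)$ and the coefficients of the differential expressions $\tau_S(\mu)$, $(d-\mu)^{-1}\tau_{21}$ and $\tau_{12}(d-\mu)^{-1}$ belong to $B^\infty$.
\end{definition}

Fix an admissible $\mu$. We work on a half-line $(x_*,\infty)$ with $x_*$ large; everything applies to $-\infty$ in the same way. Put
\begin{gather*}
r:=(d-\mu)^{-1},\qquad \varrho:=(\Delta-\mu)^{-1},\qquad p:=p_m(\cdot,\mu),\qquad \theta:=b_nc_kr^2,\\
S:=\tau_S(\mu),\qquad T_1:=r\tau_{21},\qquad T_2:=\tau_{12}r .
\end{gather*}
The functions $r,\varrho$ are bounded, and $\theta\in B^\infty$ is the coefficient of $D^m$ in $T_2T_1$. We always write $z:=\la-\mu$ and $z':=\la'-\mu$. Direct computation gives
\begin{equation}\label{ids}
\begin{gathered}
\theta=p(\varrho-r),\qquad p_m(\cdot,\la)=p\,\frac{1-z\varrho}{1-zr}=p-\frac{z\theta}{1-zr},\\
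\tau_S(\la)=S-z-zT_2(1-zr)^{-1}T_1 .
\end{gathered}
\end{equation}

Let $\la\notin\clD$. Then $1-z\varrho=(\Delta-\la)/(\Delta-\mu)$ is bounded away from zero. Since $a_m^{-1}R_\la=r/(p(1-z\varrho))$ and $b_nr$, $c_kr$ are bounded, we have $\kappa_0(\la)<\infty$. So $\sess^{\rm r}(\cA)=\clD$ also when $nk=0$.

Replace $v$ by the new unknown $\wt v:=\tau_{21}u+(d-\mu)v$, so that $v=r\wt v-T_1u$. The equation $(\tau-\la)U=F$ becomes
\begin{equation}\label{new}
\begin{pmatrix}S-z&T_2\\ zT_1&1-zr\end{pmatrix}\begin{pmatrix}u\\ \wt v\end{pmatrix}=F .
\end{equation}
We apply Lemma~\ref{lem:system} to this expression, with spectral parameter $0$. The matrix in \eqref{alg} is now bounded and has determinant $p(1-zr)-z\theta=p(1-z\varrho)$, and the construction does not differentiate the lower right entry. Hence $(\tau-\la)U=F$ is equivalent to a system
\begin{equation}\label{bounded}
Y'=M_\la Y+G_\la F,\qquad U=E_\la Y+\wt J_\la F
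\end{equation}
with \emph{bounded} coefficients. Here $Y$ is obtained from $(u,\wt v)$ by a differential expression with coefficients in $B^\infty$. This holds for all $\la\notin\clD$, including those in $\Lambda_\infty(d)$. Lemma~\ref{lem:graph}(i),(ii) and their proofs apply to \eqref{bounded} without change.

We record two properties of this system, with constants independent of $x$. First,
\begin{equation}\label{observe}
|Y(x)|\asymp\|U\|_{(x-1,x+1)}\qquad\text{if }F=0\text{ on }(x-1,x+1).
\end{equation}
The bound for $U$ follows from Gronwall's inequality. For the converse, take a test function $\phi\ge0$ with integral $1$ and support close to $0$. As $M_\la$ is bounded, $|Y(x)|\le2|\int\phi(t-x)Y(t)\,\dd t|$. Integration by parts bounds this by $C\|(u,\wt v)\|_{(x-1,x+1)}$, and $\wt v=zv$ when $F=0$. The same argument gives
\begin{equation}\label{jets}
|(u,Du,\dots,D^{l-1}u)(x)|\asymp\|u\|_{(x-1,x+1)}
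\end{equation}
for the solutions of any monic equation of order $l\ge1$ with bounded coefficients.

Second, any state $e\in\CC^m$ can be switched on at bounded cost: some $F$ with $\|F\|_{(x-1,x)}\le C|e|$ leads from $Y(x-1)=0$ to $Y(x)=e$. Indeed, in \eqref{new} take $\wt v=0$, and let $u$ be a cut-off function times the polynomial whose derivatives at $x$ are prescribed by the last claim of Lemma~\ref{lem:system}. In the same way $e$ can be switched off on $(x,x+1)$.

We call $\la$ \emph{critical at $+\infty$} if there are $x_i\to+\infty$ and solutions $Y_i$ of $Y'=M_\la Y$ such that $Y_i(x_i+\cdot)$ converges locally uniformly on $\RR$ to a bounded function that is not identically zero. Criticality at $-\infty$ is defined likewise. This is the usual obstruction to an exponential dichotomy, and the next proof follows standard arguments on dichotomies and limit operators, cf.\ \cite{Co,Pa,RRS}.

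\begin{theorem}\label{thm:critical}
If there is one admissible point, then
\[
\sess(\cA)=\clD\cup\{\la\notin\clD:\la\text{ is critical at }+\infty\text{ or at }-\infty\}.
\]
\end{theorem}

\begin{proof}
Let $\la$ be critical at $+\infty$, with limit function $\wh Y$, and let $\eps>0$. There is $\ell>1$ with
\[
|\wh Y(-\ell)|+|\wh Y(\ell)|<\eps\|\wh Y\|_{(1-\ell,\ell-1)} .
\]
Indeed, if $\wh Y\notin L^2$ the right-hand side is unbounded in $\ell$, and if $\wh Y\in L^2$ the left-hand side tends to zero along a sequence. For large $i$ the same inequality holds for $Y_i(x_i+\cdot)$. Switch $Y_i$ on before $x_i-\ell$ and off after $x_i+\ell$. By \eqref{observe}, this gives non-zero $U_i\in\Dom(\cA)$ with supports tending to $+\infty$ and $\|(\cA-\la)U_i\|\le C\eps\|U_i\|$. So $\gess(\la)=0$.

Now let $\la$ not be critical at $+\infty$. Then there are $\ell\ge1$ and $y>x_*+\ell$ such that every solution of $Y'=M_\la Y$ satisfies
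\[
|Y(x)|\le\tfrac12\max_{|t-x|\le\ell}|Y(t)|,\qquad x\ge y .
\]
Otherwise there would be $x_i\to\infty$ and solutions with $|Y_i(x_i)|=1$ and $|Y_i|\le2$ on $[x_i-i,x_i+i]$, and $\la$ would be critical by the Arzel\`a--Ascoli theorem. Iterating $j$ times and using Gronwall's inequality, we get $|Y(x)|\le C2^{-j}\|Y\|_{(x-j\ell,x+j\ell)}$ for $x\ge y+j\ell$, with $C$ independent of $j$. For a solution of \eqref{bounded}, comparison with the homogeneous solution having the same value at $x$ gives
\[
|Y(x)|\le C2^{-j}\|Y\|_{(x-j\ell,x+j\ell)}+C_j\|F\|_{(x-j\ell,x+j\ell)} .
\]
Let $U$ be a test function supported in $(y+j\ell,\infty)$. Squaring and integrating yields $\|Y\|^2\le4j\ell\,(C^24^{-j}\|Y\|^2+C_j^2\|F\|^2)$. For a fixed large $j$ it follows that $\|Y\|$, and hence $\|U\|$, is bounded by a constant times $\|F\|$. By Lemma~\ref{lem:lower}, $\kappa_+(\la)<\infty$. The same applies at $-\infty$, and Theorem~\ref{thm:main} completes the proof.
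\end{proof}

\subsection{Asymptotically constant Schur complements and the exceptional set}

\begin{ass}\label{ass:B}
There is an infinite set $\Sigma$ of admissible points such that the finite limits
\[
p_j^\pm(\la):=\lim_{x\to\pm\infty}\frac{p_j(x,\la)}{p_m(x,\la)},\qquad j=0,\dots,m-1,
\]
exist for all $\la\in\Sigma$.
\end{ass}

We take $\mu\in\Sigma$ and put $P^\pm_\la(\xi):=\xi^m+\sum_{j<m}p_j^\pm(\la)\xi^j$.

\begin{lemma}\label{lem:rational}
Let Assumption~\ref{ass:B} be satisfied. Then the $p_j^\pm$ extend to rational functions with no poles outside $\clD$. Moreover, let $\la\notin\clD$ and $x_i\to+\infty$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $n=0$ or $\inf_i|d(x_i)-\la|>0$, then $(p_j/p_m)(x_i,\la)\to p_j^+(\la)$. For $n=0$ the quotient is defined by \eqref{quot} below also where $d=\la$.
\item If $n\ge1$ and $d(x_i)\to\la$, then $d(x_i+\cdot)\to\la$ in $C^\infty_{\rm loc}(\RR)$, and the coefficients of $\theta^{-1}T_2T_1$ at $x_i$ converge to those of $P_\la^+(D)$.
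\end{enumerate}
The analogous statements hold at $-\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} By \eqref{ids}, $q_j(x,z):=(1-zr(x))^{n+1}p_j(x,\la)$ is a polynomial in $z$ of degree at most $n+2$, and
\begin{equation}\label{quot}
\frac{p_j(\cdot,\la)}{p_m(\cdot,\la)}=\frac{q_j(\cdot,z)}{p\,(1-z\varrho)(1-zr)^n}.
\end{equation}
For each $\la\in\Sigma$ the function $q_j(\cdot,z)$ is bounded near $+\infty$. By interpolation at $n+3$ points, so are the coefficients of $q_j$. Thus every sequence $x_i\to+\infty$ has a subsequence along which $q_j,p,\varrho,r$ have limits $\wh q_j$, $\wh p\ne0$, $\wh\varrho$, $\wh r$. Then
\begin{equation}\label{rational}
p_j^+(\la)=\frac{\wh q_j(z)}{\wh p\,(1-z\wh\varrho)(1-z\wh r)^n}
\end{equation}
on the infinite set $\Sigma$. So the rational function on the right does not depend on the sequence, and (i) follows. If $\la\notin\clD$ is a pole, then $n\ge1$ and $z\wh r=1$ for every such subsequence. This means that
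\begin{equation}\label{pole}
d(x)\to\la\qquad\text{as }x\to+\infty .
\end{equation}

\smallskip\noindent\textbf{Step 2.}
Let $n\ge1$ and $\la\notin\clD$. Let $\mathcal O$ be an open disc around $\la$ whose closure does not meet $\clD$, and let $X$ be the set of all sufficiently large $x$ with $d(x)\in\mathcal O$. On $X$, the functions $r$ and $\theta=pr(d-\Delta)/(\Delta-\mu)$ are bounded away from zero. Take $\la'\in\Sigma\setminus\{\mu\}$. By \eqref{ids}, the function $\theta/(1-z'r)$ belongs to $B^\infty$ near $+\infty$, and it is bounded away from zero on $X$. Hence all derivatives of $1-z'r$, and so of $r$ and $d$, are bounded on $X$.

We claim that $d(x_i)\to\la$ implies $d'(x_i)\to0$. If $\la$ is a pole of $p_k^+$, this follows from \eqref{pole} and the boundedness of $d''$ on $X$. Otherwise, pass to a subsequence as in Step~1. Then $z\wh r=1$, and \eqref{rational} gives $\wh q_k(z)=0$. In \eqref{ids}, the factor $(1-zr)^{-n-1}$ arises only when all $n$ derivatives of $T_2$ fall on $(1-zr)^{-1}$. Therefore, on $X$,
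\[
q_k(\cdot,1/r)=-n!\,\theta\,r^{-n-1}(Dr)^n .
\]
At $x_i$ the left-hand side tends to $\wh q_k(z)=0$, which proves the claim.

The claim applies to every point of the closure of $\mathcal O$. By compactness, $d'(x)\to0$ as $x\to\infty$ within $X$. So $d(x_i)\to\la$ implies $d(x_i+\cdot)\to\la$ locally uniformly. The bounds on the derivatives upgrade this to convergence in $C^\infty_{\rm loc}$.

\smallskip\noindent\textbf{Step 3.}
Let $n\ge1$ and $d(x_i)\to\la$. Then $z\ne0$, because $\mu\notin\Lambda_\infty(d)$. Along a subsequence as in Step~1, we may assume that the symbols of $S$ and $T_2T_1$ at $x_i$ converge to polynomials $\wh s(\xi)$ and $\wh t(\xi)$. All derivatives of $r$ at $x_i$ tend to zero by Step~2. Hence (i) and \eqref{ids} give, for $\la'\neq\la$ close to $\la$,
\[
\wh p\,(1-z'\wh\varrho)P^+_{\la'}(\xi)=(1-z'/z)(\wh s(\xi)-z')-z'\,\wh t(\xi).
\]
Since $1-z\wh\varrho\ne0$, the point $\la$ is not a pole, and $\wh t$ is a non-zero multiple of $P_\la^+$. Comparing leading coefficients proves (ii). By \eqref{pole}, this also rules out all poles outside $\clD$.
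\end{proof}

Using these rational extensions, we put
\[
\sess^{\rm P}(\cA):=\{\la\notin\clD:\ P^+_\la(\xi)P^-_\la(\xi)=0\text{ for some }\xi\in\RR\}.
\]
Further, let $\sess^{\rm x}(\cA)$ be the set of all $\la\in\CC$ for which there are $v_i\in C_0^\infty(\RR\setminus[-i,i])$ with
\begin{equation}\label{column}
\|v_i\|=1,\qquad \|\tau_{12}v_i\|+\|(d-\la)v_i\|\to0 .
\end{equation}
Then $(0,v_i)^t$ is a singular sequence, and $\sess^{\rm x}(\cA)\subset\sess(\cA)\cap\Lambda_\infty(d)$.

\begin{theorem}\label{thm:explicit}
Let Assumptions~\ref{ass:A} and \ref{ass:B} be satisfied. Then
\begin{equation}\label{three}
\sess(\cA)=\clD\cup\sess^{\rm P}(\cA)\cup\sess^{\rm x}(\cA).
\end{equation}
\begin{enumerate}[label={\upshape(\roman*)}]
\item A point $\la$ outside the first two sets belongs to the third if and only if there is a sequence with $|x_i|\to\infty$ such that $d(x_i+\cdot)\to\la$ and $b_j(x_i+\cdot)\to\wh b_j$ locally uniformly, and the equation $\sum_{j=0}^n\wh b_jD^jv=0$ has a solution $0\ne v\in B^\infty(\RR)$.
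\item If $d$ has limits in $\CC\cup\{\infty\}$ at $+\infty$ and at $-\infty$, then the third set can be omitted from \eqref{three}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\la\notin\clD$. We use Theorem~\ref{thm:critical} and argue at $+\infty$.

\smallskip\noindent\textbf{Step 1.}
Call a sequence $x_i\to+\infty$ \emph{good} if $n=0$ or $\inf|d(x_i)-\la|>0$. We show that $\la$ is critical along a subsequence of a given good sequence if and only if $P^+_\la$ has a real zero.

Let $n\ge1$, and let $\eps>0$ be smaller than $\inf|d(x_i)-\la|$ and than the distance from $\la$ to $\clD$. There are $\ell_i\to\infty$ such that $|d-\la|\ge\eps$ on $[x_i-\ell_i,x_i+\ell_i]$. If not, then along a subsequence there would be points $x_i'$ at bounded distance from $x_i$ with $d(x_i')\to\la'$ and $|\la'-\la|\le\eps$. Lemma~\ref{lem:rational}(ii) would give $d(x_i)\to\la'$, a contradiction. On these intervals, $(\tau-\la)U=0$ is equivalent to
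\begin{equation}\label{scalar}
\sum_{j=0}^m\frac{p_j(\cdot,\la)}{p_m(\cdot,\la)}D^ju=0
\end{equation}
together with $v=-(1-zr)^{-1}T_1u$. By Lemma~\ref{lem:rational}(i), the coefficients of \eqref{scalar} converge there uniformly to those of $P_\la^+(D)$. So \eqref{observe} and \eqref{jets} show that $|Y|\asymp|(u,\dots,D^{m-1}u)|$ for $|x-x_i|\le\ell_i-1$, uniformly in $i$. If $n=0$, then $Y=(u,\dots,D^{m-1}u)^t$, and elimination of $\wt v$ from \eqref{new} gives \eqref{scalar} on the whole half-line.

In both cases, by continuous dependence on coefficients and initial values, $\la$ is critical along a subsequence exactly when $P_\la^+(D)u=0$ has a bounded solution $u\ne0$. This happens exactly when $P^+_\la$ has a real zero.

\smallskip\noindent\textbf{Step 2.}
Let $P_\la^+(\xi_0)=0$ with $\xi_0\in\RR$. If a good sequence exists, then $\la\in\sess(\cA)$ by Step~1. Otherwise $d(x)\to\la$ as $x\to+\infty$, and good sequences exist for all $\la'\neq\la$. As $\sess(\cA)$ is closed, it suffices to find $\la'\ne\la$ arbitrarily close to $\la$ such that $P^+_{\la'}$ has a real zero. This is clear if $P^+_{\la'}(\xi_0)$ vanishes identically in $\la'$. If it does not, Hurwitz' theorem gives, for real $\xi\to\xi_0$, points $\la'(\xi)\to\la$ with $P^+_{\la'(\xi)}(\xi)=0$. They differ from $\la$ for $\xi\ne\xi_0$ close to $\xi_0$, since $P^+_\la$ has finitely many zeros. This proves ``$\supset$'' in \eqref{three}.

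\smallskip\noindent\textbf{Step 3.}
Let $\la$ be critical at $+\infty$, with points $x_i$ and solutions $Y_i$, and let $P^+_\la$ have no real zero. By Step~1 no subsequence is good, so $n\ge1$ and $d(x_i)\to\la$. By Lemma~\ref{lem:rational}(ii), $r(x_i+\cdot)\to1/z$ in $C^\infty_{\rm loc}$. Along a subsequence, the translated coefficients of $S,T_1,T_2$ converge in $C^\infty_{\rm loc}$ to those of expressions $\wh S,\wh T_1,\wh T_2$ with coefficients in $B^\infty(\RR)$. Then $E_\la(x_i+\cdot)$ converges as well. So the solutions $(E_\la Y_i)(x_i+\cdot)$ converge locally uniformly to a bounded function $(u,v)^t$, which is non-zero by \eqref{observe}. Passing to the limit in \eqref{new}, where $F=0$ and $\wt v=zv$, we get
\[
(\wh S-z)u+z\wh T_2v=0,\qquad \wh T_1u=0
\]
in the sense of distributions. Lemma~\ref{lem:rational}(ii), applied to $x_i+x$ for each $x$, gives $\wh T_2\wh T_1=\wh\theta P^+_\la(D)$, where $\wh\theta$ is bounded away from zero. Hence $P_\la^+(D)u=0$, and so $u=0$. It follows that $v\ne0$ and $\wh T_2v=0$. The leading coefficient of $\wh T_2$ is bounded away from zero because $\wh\theta$ is, so $v\in B^\infty(\RR)$ by \eqref{jets} and the equation. The translates of $\tau_{12}=T_2(d-\mu)$ converge to $z\wh T_2$. Thus the condition in (i) holds.

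Conversely, assume the condition in (i), say with $x_i\to+\infty$. The $\wh b_j$ are bounded, being $z$ times limits of coefficients of $T_2$; for $n\geq1$ this uses Lemma~\ref{lem:rational}(ii). Let $\chi\in C_0^\infty(\RR)$ equal $1$ near $0$, and put $v_\ell:=\chi(\cdot/\ell)v$. As $\ell\to\infty$, $\|v_\ell\|$ stays bounded away from zero and $\|\sum\wh b_jD^jv_\ell\|=O(\ell^{-1/2})$. Translating $v_\ell$ to $x_i$, with $i=i(\ell)$ large, and normalizing gives \eqref{column} with supports tending to $+\infty$. This proves (i) and ``$\subset$'' in \eqref{three}.

\smallskip\noindent\textbf{Step 4.}
For (ii), suppose that we are in the situation of Step~3 and that $d$ has a limit at $+\infty$. The limit is $\la$. By Lemma~\ref{lem:rational}(ii), the coefficients of $\theta^{-1}T_2T_1$ converge at $+\infty$ to those of $P^+_\la(D)$, which is an isomorphism from $H^m(\RR)$ onto $L^2(\RR)$. For large $y$, the operator with the former coefficients on $(y,\infty)$ and the latter elsewhere is therefore an isomorphism too. By restriction, $T_2T_1=\tau_{12}\,rT_1$ maps $H^m(y,\infty)$ onto $L^2(y,\infty)$. Since $r,d\in B^\infty$ on $(y,\infty)$, the operator $\tau_{12}:H^n(y,\infty)\to L^2(y,\infty)$ is bounded and surjective. Its kernel has dimension at most $n$. With the $L^2$-orthogonal projection $\Pi$ onto this kernel, the open mapping theorem gives $\|v\|\le C(\|\tau_{12}v\|+\|\Pi v\|)$. This contradicts the existence of the weakly null sequence \eqref{column} found in Step~3.
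\end{proof}

\begin{remark}\label{rem:compare}
(i) In \cite{I}, every point outside the closures of $\Delta(\RR)$ and $d(\RR)$ is required to be admissible and to have the limits $p^\pm_j$. If such a point exists, Assumption~\ref{ass:B} follows, and deleting $\Lambda_\infty(d)$ from \eqref{three} gives the formula of \cite[Theorem~5.3]{I}. If none exists, then $\clD\cup\Lambda_\infty(d)=\CC$, because $d(\RR)$ has planar measure zero. The description of the singular part in \cite{I} is then void.

(ii) Here we read condition (B3) of \cite{I} in the form in which it is used there, namely that $\tau_{12}(d-\mu)^{-1}$ has coefficients in $B^\infty$. Bounds on the quotients $b_j/(d-\mu)$ alone do not suffice. To see this, let $\tau_{11}=D^2$, $\tau_{12}=\ee^{x^2}D$, $\tau_{21}=0$, $d=\ee^{x^2}$. For a test function $\phi\neq0$ put $u=\phi(\cdot-y)$ and $v=\frac{\ii}{2y}(d+1)^{-1}(D^2+1)u$. Then $(\tau+1)(u,v)^t\to0$ as $y\to\infty$. So $-1\in\sess(\cA)$, although $\Delta\ge1$ and $P^\pm_{-1}(\xi)=\xi^2+1$. Theorem~\ref{thm:main} covers such operators as well.
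\end{remark}

The last example shows that the third set in \eqref{three} cannot be omitted in general, even for symmetric expressions with coefficients in $B^\infty$. It uses the classical Darboux factorization of $D^2+t^2$ by means of $t\tanh(tx)$.

\begin{example}\label{ex:K}
Let $K\subset[1,2]$ be any closed set. Choose $t_i\in(0,1]$ such that the set of limit points of the sequence $2-t_i^2$ is $K\cup\{2\}$. Let $\chi\in C_0^\infty(-1,1)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\phi\in B^\infty(\RR)$ be a sum of one translate of each of the functions
\[
\chi(x/i),\qquad \chi(t_ix/i)\,t_i\tanh(t_ix),\qquad i\ge i_0,
\]
placed on pairwise disjoint intervals. Their derivatives are $O(1/i)$ and $\chi(t_ix/i)\,t_i^2\cosh^{-2}(t_ix)+O(1/i)$, respectively. Hence every $C^\infty_{\rm loc}$-limit $\wh\phi$ of $\phi(x_l+\cdot)$ with $|x_l|\to\infty$ is
\begin{enumerate}[label={\upshape(\alph*)}]
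\item a constant $c\in[-1,1]$, or
\item a translate of $t\tanh(tx)$, where $t>0$ is a limit point of $(t_i)$.
\end{enumerate}
All $c\in[0,1]$ and all such $t$ occur. The function $\wh\phi'+\wh\phi^2$ is the constant $c^2$ in case (a) and the constant $t^2$ in case (b). Therefore $d:=2-\phi'-\phi^2$ satisfies $d'(x)\to0$ as $|x|\to\infty$, and $\Lambda_\infty(d)=[1,2]$. For large $i_0$ we also have $d\ge\frac12$.

With $L^\pm:=\pm\,\dd/\dd x+\phi$, consider the symmetric expression
\[
\tau:=\begin{pmatrix}L^+L^-&L^+\sqrt d\\ \sqrt d\,L^-&d\end{pmatrix},\qquad L^+L^-=D^2+2-d .
\]
Here $m=2$, $n=k=1$ and $\Delta\equiv0$. Every $\la\notin\{0\}\cup[1,2]$ is admissible. We have $\tau_S(\la)=L^+p_2L^--\la$ with $p_2=\la/(\la-d)$, so
\[
p_2^{-1}\tau_S(\la)=D^2+2-\la+\frac{d'}{\la-d}\,L^- .
\]
Thus Assumption~\ref{ass:B} holds with $P_\la^\pm(\xi)=\xi^2+2-\la$, and $\sess^{\rm P}(\cA)=[2,\infty)$. For $\la\ne0$ outside the closure of $d(\RR)$, the values of $1/p_2$ lie on a segment avoiding $0$. So the Schur complement is even strongly elliptic after multiplication by a unimodular constant.

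The limit equation in Theorem~\ref{thm:explicit}(i) is $v'+\wh\phi v=0$. In case (a) it has a bounded solution $v\ne0$ only for $c=0$, which corresponds to $\la=2$. In case (b) it is solved by a translate of $1/\cosh(tx)$, and $\la=2-t^2$. Consequently
\[
\sess(\cA)=\{0\}\cup K\cup[2,\infty),
\]
whereas $\Delta$, $P_\la^\pm$ and $\Lambda_\infty(d)$ do not depend on $K$.
\end{example}

\end{document}
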